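\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{algorithm,algpseudocode,float}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\G}{\mathcal{G}_{\infty}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A short proof of the mean field limit of the Random Batch Method
and of its first order accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jin and Li [Sci. China Math., 65, 2022] identified the limit of the Random Batch
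Method as the number of particles $N\to\infty$ with the time step $\tau$ fixed,
and bounded its Wasserstein-$1$ distance to the nonlinear Fokker-Planck equation
by $O(\tau)$. We give short proofs of both results. The $O(\tau)$ bound follows
from one integration by parts. This requires only the total variation of the
gradient of the limiting density, which a shift of the trajectories controls. No
fundamental solution, higher derivative or regularity of the initial law is
needed, and the bound is uniform in time under strong confinement. The original
statement also allows systems without noise. We show by an example that it is
false in that case, and we prove a corrected version.
\end{abstract}

\section{Introduction}

A basic model in molecular dynamics, collective behavior and sampling is the
particle system
\begin{gather}\label{eq:N}
dX^i=b(X^i)\,dt+\frac1{N-1}\sum_{j\ne i}K(X^i-X^j)\,dt+\sqrt2\sigma\,dW^i,
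\quad i=1,\dots,N,
\end{gather}
in $\R^d$. Here $\sigma\ge0$, the $W^i$ are independent Brownian motions, and the
initial positions are i.i.d.\ with law $\mu_0$. Its mean field limit is the
nonlinear Fokker-Planck equation
\begin{gather}\label{eq:FP}
\partial_t\varrho=-\nabla\cdot((b+K*\varrho)\varrho)+\sigma^2\Delta\varrho,
\qquad \varrho_0=\mu_0 .
\end{gather}

The Random Batch Method (RBM) of Jin, Li and Liu \cite{JLL} brings the cost of a
time step of \eqref{eq:N} from $O(N^2)$ down to $O(N)$. Fix $\tau>0$, put
$t_k=k\tau$, and let $p\ge2$ be a divisor of $N$.

\begin{algorithm}[H]
\caption{(RBM)}\label{alg:rbm}
\begin{algorithmic}[1]
\For{$k=0,1,2,\dots$}
\State Draw, independently of everything else, a uniformly random division
$\mathcal C^{(k)}$ of $\{1,\dots,N\}$ into batches of size $p$.
\State On $[t_k,t_{k+1}]$, let the members of each batch, relabeled
$Y^1,\dots,Y^p$, follow
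\begin{gather}\label{eq:p}
dY^i=b(Y^i)\,dt+\frac1{p-1}\sum_{j\ne i}K(Y^i-Y^j)\,dt+\sqrt2\sigma\,dW^i,
\quad i=1,\dots,p.
\end{gather}
\EndFor
\end{algorithmic}
\end{algorithm}

Write $\mathcal G_N^{(k)}(\mu_0)$ for the law of the first RBM particle at time
$t_k$. For large $N$, batchmates rarely have a common past. Jin and Li \cite{JL}
therefore introduced the operator
\[
\G(\mu):=\text{the law of $Y^1(\tau)$, when \eqref{eq:p} starts from
$\mu^{\otimes p}$}.
\]
Their paper has two main results. (We use the numbering of its arXiv version.)
Theorems 3.1 and 3.2 there give $\mathcal G_N^{(k)}(\mu_0)\to\G^k(\mu_0)$ in every
Wasserstein distance as $N\to\infty$. Theorem 4.1 there, the harder result, states
that $W_1(\G^n(\mu_0),\varrho_{t_n})\le C\tau$ on bounded time intervals, and for
all times if $\sigma>0$ and the confinement is strong. Its proof expands two
Fokker-Planck semigroups to second order in $\tau$. This calls for weighted $L^1$
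bounds on four derivatives of $\varrho$, which are derived from a parametrix for
drifts of polynomial growth and from ergodic estimates in total variation.

Later work has taken other routes. Strong error estimates give long time bounds of
order $\sqrt\tau$ \cite{JLYZ,YZ}. Relative entropy gives order $\tau$ for the
$N$-particle RBM itself, under additional hypotheses. Huang, Jin and Li \cite{HJL}
assume a Lipschitz drift, bounded force fluctuations and a uniform log-Sobolev
inequality. Li, Wang and Jin \cite{LWJ} work on bounded time intervals with
sub-Gaussian data of finite Fisher information. Wang and Lin \cite{WL} adapt
\cite{JL} to the Cucker-Smale model. For stochastic gradient Langevin dynamics,
first order bounds come from Fisher information \cite{LW} or from Gaussian
convolution inequalities \cite{PW1,PW2}. The principle that a centered
perturbation of a regular law acts only at second order is present in
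\cite{JL,HJL,LWJ,LW,PW1,PW2}, and it also underlies our argument.

We reprove both results of \cite{JL}. The main simplification is in the one-step
error (Lemma \ref{lem:step}). The error in the force is centered in the position
of the batchmate, so only the part of the test function that depends on the
batchmate contributes. That part has size $O(\tau)$, but its gradient need not be
small. One integration by parts moves the gradient onto $\varrho$. No weight
appears, because the error in the force is bounded in the position of the tagged
particle. Thus only $\|\nabla\varrho_t\|_{L^1}$ is needed, and for $\sigma>0$ this
is bounded in a few lines (Lemma \ref{lem:D}).

The notion of a clean particle, the moment and stability computations, and the
reduction to a one-step error come from \cite{JL}. Two flows are compared by the
classical Alekseev-Gr\"obner formula; see \cite{DMS,HHJM} for stochastic versions
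and \cite{AD} for its use with nonlinear diffusions. The shift in Lemma
\ref{lem:D} is the coupling of F.-Y. Wang \cite{Wang}.

For $\sigma>0$ we obtain all assertions of \cite[Theorem 4.1]{JL} under weaker
hypotheses. The finite time assertion there also covers $\sigma=0$, and in that
case \emph{it is false as stated}, even for an initial density in the Schwartz
class (Proposition \ref{pro:counter}). For $\sigma=0$ we prove the $O(\tau)$ bound
under a condition weaker than the regularity used in the proof in \cite{JL}.
Without that condition we prove an $O(\sqrt\tau)$ bound, whose exponent is optimal.

Section \ref{sec:setup} contains the assumptions and a moment bound. Section
\ref{sec:N} treats $N\to\infty$, and Section \ref{sec:tau} treats $\tau\to0$.
Section \ref{sec:zero}, which is not used in the proofs of the theorems, discusses
$\sigma=0$. Section \ref{sec:end} concludes.

\section{Preliminaries and notations}\label{sec:setup}

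\subsection{Setting}

The following two assumptions are in force throughout.

\begin{assumption}\label{ass:mom}
The law $\mu_0$ has finite moments of all orders.
\end{assumption}

\begin{assumption}\label{ass:lip}
The fields $b,K:\R^d\to\R^d$ are $C^1$, and for some $\beta\in\R$ and $L\ge0$,
\[
(x-y)\cdot(b(x)-b(y))\le\beta|x-y|^2,\qquad |K(x)-K(y)|\le L|x-y| .
\]
\end{assumption}

Put $\lambda:=\beta+2L$. \emph{Strong confinement} means $\lambda<0$; this is the
condition $r>2L$ of \cite{JL}, with $r=-\beta$. Constants never depend on $N$,
$\tau$ or the number of steps.

We write $W_q$ for the Wasserstein distances, and $\bfP_1$ for the probability
measures on $\R^d$ with finite first moment. The space $(\bfP_1,W_1)$ is complete,
and $W_1(\mu,\nu)$ is the supremum of $\int f\,d(\mu-\nu)$ over $1$-Lipschitz $f$
\cite{Villani}. By mollification, one may take $f\in C^1$.

We also use a standard consequence of Girsanov's theorem. Let $W$ be a Brownian
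motion on a time interval $I$ and let $u$ be progressively measurable. The relative
entropy of the law of $W+\int u\,ds$ with respect to that of $W$ is at most
$\frac12\E\int_I|u_s|^2ds$ \cite[Proposition 1]{Lehec}. By Pinsker's inequality,
every measurable path functional $H$ with $|H|\le1$ then satisfies
\begin{gather}\label{eq:girsanov}
\Big|\E H\Big(W+\int u\,ds\Big)-\E H(W)\Big|
\le\Big(\E\int_I|u_s|^2\,ds\Big)^{1/2}.
\end{gather}

\subsection{The nonlinear process and its moments}

The noise is additive. Subtracting it turns each of our SDEs into an ODE whose
field is continuous in time, and $C^1$ and one-sided Lipschitz in space. So there
is a unique global solution for every continuous driving path, and it depends
continuously on that path.

As usual, the solution $\varrho_t$ of \eqref{eq:FP} is the law of the nonlinear
process
\begin{gather}\label{eq:MV}
dX_t=B_t(X_t)\,dt+\sqrt2\sigma\,dW_t,\qquad B_t:=b+K*\varrho_t,\qquad
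X_0\sim\mu_0 .
\end{gather}
This is also the solution considered in \cite{JL}. We recall its construction
(cf.\ \cite{Sznitman}). Replace $\varrho$ in $B_t$ by given continuous curves
$\nu,\nu'$ in $\bfP_1$. Two corresponding solutions with the same noise satisfy
\[
\frac d{dt}|X_t-X'_t|\le(\beta+L)|X_t-X'_t|+L\,W_1(\nu_t,\nu'_t).
\]
Picard iteration therefore solves \eqref{eq:MV} uniquely for each initial law in
$\bfP_1$. By the same inequality, the solution semigroup $\mathcal S(t)$ obeys
\begin{gather}\label{eq:Sstab}
W_1(\mathcal S(t)\mu,\mathcal S(t)\mu')\le e^{\lambda t}W_1(\mu,\mu').
\end{gather}

\begin{lemma}\label{lem:mom}
Let $q\ge1$. Let $Z_t$ be either the process \eqref{eq:MV}, or any particle of RBM
run with a fixed sequence of divisions. Then $\|Z_t\|_{L^q}\le Ce^{\alpha t}$,
where $C$ and $\alpha\ge0$ do not depend on the divisions. Under strong confinement,
$\alpha=0$.
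\end{lemma}

\begin{proof}
We may assume $q\ge2$. Write the equations as
$dZ^i=(b(Z^i)+F^i)\,dt+\sqrt2\sigma\,dW^i$, with a single index in the case of
\eqref{eq:MV}, and let $m(t)=\max_i\|Z^i_t\|_{L^q}$. By the usual stopping
argument, the functions $\E|Z^i_t|^q$ are finite and locally absolutely continuous.
In both cases $\|F^i_t\|_{L^q}\le|K(0)|+2Lm(t)$. For a.e.\ $t$, the derivative of
$m^q$ equals that of $\E|Z^i_t|^q$ for an index $i$ attaining the maximum. It\^o's
formula and the inequalities of H\"older and Young give, for every $\delta>0$,
\[
\frac1q\frac{d}{dt}m^q\le\beta m^q+\big(|b(0)|+|K(0)|+2Lm\big)m^{q-1}
+\sigma^2(d+q-2)m^{q-2}\le(\lambda+\delta)m^q+C_\delta .
\]
Apply Gr\"onwall's inequality, with $\delta<-\lambda$ if $\lambda<0$.
\end{proof}

\section{The mean field limit for a fixed time step}\label{sec:N}

Following \cite{JL}, let $L_i^{(0)}=\{i\}$, and let $L_i^{(k+1)}$ be the union of
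the lists $L_j^{(k)}$ over all $j$ in the batch of $\mathcal C^{(k)}$ that contains
$i$. Then $|L_i^{(k)}|\le p^k$. Call particle $i$ \emph{clean} at $t_k$ if equality
holds. Thus $i$ is clean at $t_{k+1}$ exactly when the members of its batch are
clean at $t_k$ and have disjoint lists, which is the recursive definition in
\cite{JL}. Let $\epsilon_k$ be the probability that particle $1$ is not clean at
$t_k$.

\begin{theorem}\label{thm:N}
For every $q\in[1,\infty)$ there are $C$ and $\alpha\ge0$ such that, for all $k$,
\[
W_q\big(\mathcal G_N^{(k)}(\mu_0),\G^k(\mu_0)\big)\le Ce^{\alpha t_k}\epsilon_k^{1/q},
\qquad \epsilon_k\le\frac{p^{2k}}N .
\]
Under strong confinement, $\alpha=0$.
\end{theorem}

\begin{proof}
Build the list of particle $1$ backward in time. Let $R_0=\{1\}$, and let
$R_{m+1}$ be the union of the batches of $\mathcal C^{(k-1-m)}$ that meet $R_m$, so
that $R_k=L_1^{(k)}$. We have $|R_{m+1}|=p|R_m|$ unless two members of $R_m$ share
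a batch. The set $R_m$ has at most $p^m$ elements and is independent of
$\mathcal C^{(k-1-m)}$. A union bound gives
\[
\epsilon_k\le\sum_{m=0}^{k-1}\frac{p^{2m}}2\cdot\frac{p-1}{N-1}\le\frac{p^{2k}}N .
\]

Now fix the divisions. The position $X^i(t_k)$ is a function of the initial
positions and the Brownian paths up to $t_k$ with labels in $L_i^{(k)}$. So
particles with disjoint lists are independent, and by induction a particle that is
clean at $t_k$ has law $\G^k(\mu_0)$. Since $\epsilon_k<1$ for large $N$, this case
does occur, and Lemma \ref{lem:mom} yields
\begin{gather}\label{eq:Gmom}
\Big(\int|x|^q\,\G^k(\mu_0)(dx)\Big)^{1/q}\le Ce^{\alpha t_k}.
\end{gather}
Let $\tilde X=X^1(t_k)$ if particle $1$ is clean, and otherwise let $\tilde X$ be
an independent sample from $\G^k(\mu_0)$. Then $\tilde X\sim\G^k(\mu_0)$.
Conditioning on the divisions, Lemma \ref{lem:mom} and \eqref{eq:Gmom} give
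$\E|X^1(t_k)-\tilde X|^q\le\epsilon_k(2Ce^{\alpha t_k})^q$.
\end{proof}

\section{The limiting dynamics}\label{sec:tau}

\subsection{Stability}

For $s\le t$, let $\Psi_{s,t}=(\Psi^1_{s,t},\dots,\Psi^p_{s,t})$ be the random flow
of \eqref{eq:p}. It acts on points $\bx=(x_1,\dots,x_p)\in(\R^d)^p$, and depends
only on the Brownian increments over $[s,t]$.

\begin{lemma}\label{lem:flow}
For $\mu,\mu'\in\bfP_1$,
\begin{gather}\label{eq:Gstab}
W_1(\G(\mu),\G(\mu'))\le e^{\lambda\tau}W_1(\mu,\mu').
\end{gather}
Moreover, for every Brownian path,
\begin{gather}\label{eq:weak}
|\Psi^1_{s,t}(\bx)-\Psi^1_{s,t}(\bx')|\le e^{\lambda(t-s)}
\Big(|x_1-x_1'|+L(t-s)\sum_{i=1}^p|x_i-x_i'|\Big).
\end{gather}
\end{lemma}

\begin{proof}
Let $a_i(t)=|\Psi^i_{s,t}(\bx)-\Psi^i_{s,t}(\bx')|$ and $A=\sum_ia_i$. The noise
cancels in the difference, so for a.e.\ $t$,
\[
\dot a_i\le(\beta+L)a_i+\frac L{p-1}\sum_{j\ne i}a_j .
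\]
Summing over $i$ gives $A(t)\le e^{\lambda(t-s)}A(s)$. Inserting this in
$\dot a_1\le\lambda a_1+LA$ gives \eqref{eq:weak}. For \eqref{eq:Gstab}, draw the
pairs $(x_i,x_i')$ independently from an optimal coupling of $\mu$ and $\mu'$, and
use $\E a_1=\E A/p$.
\end{proof}

\subsection{Regularity of the nonlinear Fokker-Planck equation}

For a probability measure $\nu$, define
\[
D(\nu):=\sup\Big\{\int\dv V\,d\nu:\ V\in C^1(\R^d;\R^d),\ |V|\le1,\
\nabla V\text{ bounded}\Big\}.
\]
If $\nu$ has a density in $W^{1,1}$, then $D(\nu)\le\|\nabla\nu\|_{L^1}$. We add one
assumption.

\begin{assumption}\label{ass:poly}
The gradient $\nabla b$ has at most polynomial growth.
\end{assumption}

\begin{lemma}\label{lem:D}
Suppose that Assumption \ref{ass:poly} holds and $\sigma>0$. Then
$D(\varrho_t)\le C(T)\sigma^{-1}(1+t^{-1/2})$ for $0<t\le T$. Under strong
confinement, $C(T)$ does not depend on $T$.
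\end{lemma}

\begin{proof}
Let $\theta=\min(t,1)$, $s_0=t-\theta$, and $z\in\R^d$ with $|z|\le1$. On $[s_0,t]$,
the process $Z_s=X_s+(s-s_0)z/\theta$ goes from $X_{s_0}$ to $X_t+z$. It solves the
SDE with drift $B_s$ and driving path $W+\int u\,ds$, where
\[
u_s=\frac{z/\theta+B_s(X_s)-B_s(Z_s)}{\sqrt2\sigma},\qquad
|u_s|\le\frac{C|z|}\sigma\big(\theta^{-1}+(1+|X_s|)^m\big)
\]
for some $m$. Apply \eqref{eq:girsanov} conditionally on $X_{s_0}$, then Jensen's
inequality and Lemma \ref{lem:mom}. For measurable $\varphi$ with $|\varphi|\le1$,
we get
\[
|\E\varphi(X_t+z)-\E\varphi(X_t)|\le\Big(\E\int_{s_0}^t|u_s|^2ds\Big)^{1/2}
\le\frac{C(T)|z|}{\sigma\sqrt\theta}.
\]
Take $\varphi=V_\ell$ and $z=\varepsilon e_\ell$, divide by $\varepsilon$, let
$\varepsilon\downarrow0$, and sum over $\ell=1,\dots,d$.
\end{proof}

\subsection{First order approximation of the nonlinear Fokker-Planck equation}

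\begin{theorem}\label{thm:tau}
Suppose either that $\sigma>0$ and Assumption \ref{ass:poly} holds, or that
$\int_0^TD(\varrho_t)\,dt<\infty$. Then
\begin{gather}\label{eq:main}
\sup_{n\tau\le T}W_1(\G^n(\mu_0),\varrho_{t_n})\le C(T)\tau .
\end{gather}
In the first case, under strong confinement, $C(T)$ does not depend on $T$.
Moreover, $\G$ and $\mathcal S$ then have unique invariant measures $\pi_\tau$ and
$\pi$ in $\bfP_1$, and $W_1(\pi_\tau,\pi)\le C\tau$.
\end{theorem}

The hypotheses of \cite[Theorem 4.1]{JL} imply Assumptions \ref{ass:mom},
\ref{ass:lip} and \ref{ass:poly}. The smoothness and finite entropy of $\mu_0$, and
the higher derivatives of $b$ and $K$, are not needed. The theorem rests on the
following estimate, valid for all $\sigma\ge0$.

\begin{lemma}\label{lem:step}
Let $\tau\le1$ and $M_s=1+\int|x|^2\varrho_s(dx)$. With $C$ depending only on
$\beta,L,d,p$,
\[
W_1(\G(\varrho_{t_k}),\varrho_{t_{k+1}})
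\le C\tau\int_{t_k}^{t_{k+1}}M_s\,(1+D(\varrho_s))\,ds .
\]
\end{lemma}

\begin{proof}
Write $t=t_{k+1}$, and let $f\in C^1$ be $1$-Lipschitz. Let $\bX=(X^1,\dots,X^p)$
consist of independent copies of \eqref{eq:MV}, driven by the Brownian motions of
\eqref{eq:p}. For $s\in[t_k,t]$, set
\[
v_s(\bx)=f(\Psi^1_{s,t}(\bx)),\qquad h_s(x,y)=K(x-y)-K*\varrho_s(x).
\]
The random function $v_s$ is independent of $\bX_s$. By \eqref{eq:weak}, it is
$C$-Lipschitz in $x_1$ and $C\tau$-Lipschitz in each other variable. The function
$h_s$ satisfies
\begin{gather}\label{eq:h}
\int h_s(x,y)\varrho_s(dy)=0,\qquad
|h_s(x,y)|\le L\int|y-y'|\varrho_s(dy')=:g_s(y),\qquad
|\nabla_xh_s|\le2L .
\end{gather}
Note that $g_s$ does not involve $x$, and that
$\int(1+|y|)g_s(y)\varrho_s(dy)\le CM_s$.

\smallskip
{\bf Step 1: interpolation between the two flows.}
Let $F$ be the drift of \eqref{eq:p} and $\omega=\sqrt2\sigma(W^1,\dots,W^p)$. Then
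$\Psi_{s,t}(\bx)=\Theta_{s,t}(\bx-\omega_s)+\omega_t$, where $\Theta$ is the flow of
the ODE $\dot z_r=F(z_r+\omega_r)$. This flow is $C^1$ in $(s,z)$, with
$\partial_s\Theta_{s,t}(z)=-\nabla\Theta_{s,t}(z)F(z+\omega_s)$
\cite[Chapter V]{Hartman}. The path $\bX_s-\omega_s$ is $C^1$ as well, with
derivative $(B_s(X^i_s))_{i\le p}$. The ordinary chain rule gives
\[
\frac d{ds}v_s(\bX_s)=-\frac1{p-1}\sum_{i\ne j}
\nabla_{x_i}v_s(\bX_s)\cdot h_s(X^i_s,X^j_s).
\]
Since $\Psi^1_{t_k,t}(\bX_{t_k})\sim\G(\varrho_{t_k})$ and $v_t(\bX_t)=f(X^1_t)$,
\begin{gather}\label{eq:AG}
\int f\,d\big(\G(\varrho_{t_k})-\varrho_t\big)
=\frac1{p-1}\sum_{i\ne j}\int_{t_k}^tI_{ij}(s)\,ds,\qquad
I_{ij}(s):=\E\big[\nabla_{x_i}v_s(\bX_s)\cdot h_s(X^i_s,X^j_s)\big].
\end{gather}

\smallskip
{\bf Step 2: each term is $O(\tau)$.}
If $i\ne1$, then $|\nabla_{x_i}v_s|\le C\tau$, and so $|I_{ij}(s)|\le C\tau M_s$.

Let $i=1$, and put $w=v_s-v_s|_{x_j=0}$, so that $|w(\bx)|\le C\tau|x_j|$. The
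function $v_s-w$ does not depend on $x_j$, and $h_s(x_1,\cdot)$ has mean zero under
$\varrho_s$. By independence, we may therefore replace $v_s$ by $w$ in $I_{1j}(s)$.
Freeze $v_s$ and all variables other than $x_1$. The vector field
$x_1\mapsto w\,h_s(x_1,x_j)$ is $C^1$ with bounded gradient, and it is bounded by
$C\tau|x_j|g_s(x_j)$. Hence
\begin{align*}
\Big|\int\nabla_{x_1}w\cdot h_s\,\varrho_s(dx_1)\Big|
&=\Big|\int\big[\dv_{x_1}(wh_s)-w\dv_{x_1}h_s\big]\varrho_s(dx_1)\Big|\\
&\le C\tau|x_j|\big(g_s(x_j)D(\varrho_s)+2dL\big).
\end{align*}
Averaging over the frozen variables gives
$|I_{1j}(s)|\le C\tau M_s(1+D(\varrho_s))$. Insert these bounds in \eqref{eq:AG} and
take the supremum over $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tau}]
Let $e_n=W_1(\G^n(\mu_0),\varrho_{t_n})$. For $\tau>1$, the bounds on $e_n$ follow
from Lemma \ref{lem:mom} and \eqref{eq:Gmom}, so let $\tau\le1$. By
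\eqref{eq:Gstab},
$e_{k+1}\le e^{\lambda\tau}e_k+W_1(\G(\varrho_{t_k}),\varrho_{t_{k+1}})$. Since
$e_0=0$, Lemma \ref{lem:step} gives
\begin{gather}\label{eq:global}
e_n\le C\tau\int_0^{t_n}e^{\lambda(t_n-s)}M_s\,(1+D(\varrho_s))\,ds .
\end{gather}
Now \eqref{eq:main} follows from Lemma \ref{lem:mom} and, in the first case, Lemma
\ref{lem:D}. If in that case $\lambda<0$, then
$M_s(1+D(\varrho_s))\le C(1+s^{-1/2})$ for all $s>0$, and the integral is bounded
uniformly in $n$. Also, by \eqref{eq:Gstab} and \eqref{eq:Sstab}, $\G$ and
$\mathcal S(t)$, $t>0$, are then strict contractions of $\bfP_1$. Banach's theorem
gives their unique fixed points $\pi_\tau$ and $\pi$, the latter common to all $t$
because the $\mathcal S(t)$ commute. Letting $n\to\infty$ in $e_n\le C\tau$ gives
$W_1(\pi_\tau,\pi)\le C\tau$.
\end{proof}

\section{Discussion of systems without noise}\label{sec:zero}

In this section $\sigma=0$.

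\subsection{Upper bounds}

The proof in \cite{JL} relies on the bound
$\sup_{t\le T}\int(1+|x|^q)|\partial^\gamma\varrho_t|\,dx<\infty$ for
$|\gamma|\le4$, asserted in Proposition 4.4 there. Whenever this bound is true,
$D(\varrho_t)$ is bounded and Theorem \ref{thm:tau} gives the rate $O(\tau)$.

\begin{remark}
Let $b$ and $K$ be smooth, with derivatives of polynomial growth, and let $\Phi_t$
be the flow of $B_t$. Then $\varrho_t\circ\Phi_t=\varrho_0/J_t$, where
$J_t=\exp\int_0^t(\dv B_s)\circ\Phi_s\,ds$. Therefore
\[
D(\varrho_t)\le\int|(\nabla\Phi_t)^{-1}|\,
\big(|\nabla\varrho_0|+\varrho_0|\nabla\log J_t|\big)\,dx .
\]
This is bounded on $[0,T]$ if $\varrho_0\in C_c^\infty$. It is also bounded if
$\varrho_0\in W^{1,1}$ and $b$ is Lipschitz, since then $(\nabla\Phi_t)^{-1}$ is
bounded and $\nabla\log J_t$ has polynomial growth.
\end{remark}

Without any regularity, half an order remains.

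\begin{proposition}\label{pro:half}
Under Assumption \ref{ass:poly},
$\sup_{n\tau\le T}W_1(\G^n(\mu_0),\varrho_{t_n})\le C(T)\sqrt\tau$ for $\tau\le1$.
\end{proposition}

\begin{proof}
Add noise of strength $\sigma=\varepsilon\in(0,1]$ to both dynamics. The moment
bounds are uniform in $\varepsilon$, so by \eqref{eq:global} and Lemma \ref{lem:D}
the two noisy laws are within $C(T)\tau/\varepsilon$ of each other. Couple each
noisy dynamics with its noiseless version, starting from the same point. For $\G$,
restart \eqref{eq:p} at each $t_k$ from $p$ independent copies of the coupled pair.
In both cases It\^o's formula shows that the difference $\Delta$ of the two tagged
particles satisfies
$\frac d{dt}\E|\Delta|^2\le2\lambda\E|\Delta|^2+2d\varepsilon^2$; for \eqref{eq:p}
we use exchangeability. The total error is thus at most
$C(T)(\varepsilon+\tau/\varepsilon)$. Take $\varepsilon=\sqrt\tau$.
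\end{proof}

\subsection{A counterexample to the first order rate}

\begin{proposition}\label{pro:counter}
Let $d=2$ and $p\ge2$. There are a linear $K$, a smooth one-sided Lipschitz $b$ that
has polynomial growth together with all its derivatives, and a Schwartz probability
density $\varrho_0$, such that
\[
W_1(\G^n(\varrho_0),\varrho_1)\ge\tau^{1/2+o(1)}\qquad\text{as }\tau=1/n\to0 .
\]
\end{proposition}

These data satisfy all hypotheses of the first assertion of \cite[Theorem 4.1]{JL}.

\begin{proof}
Let $0\le\chi\in C_c^\infty(-\frac12,\frac12)$ equal $1$ on $[-\frac14,\frac14]$.
Let $\psi$ be smooth and nondecreasing, with $\psi(s)=s$ on $[-1,1]$ and $\psi'=0$
outside $[-2,2]$. Let $\phi\in C_c^\infty(-1,1)$ be an even probability density.
Writing points of $\R^2$ as $(x,y)$, set
\begin{gather*}
c(y)=-\sum_{j\ge2}\chi(y-j)\,\psi(j^2(y-j)),\qquad
b(x,y)=(0,c(y)-x),\qquad K(x,y)=(0,x),\\
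\varrho_0(x,y)=\phi(x)\sum_{j\ge2}2^{1-j}j^2\phi(j^2(y-j)).
\end{gather*}
Then $c'\le\|\chi'\|_\infty\|\psi\|_\infty$ and
$|c^{(m)}(y)|\le C_m(1+|y|)^{2m}$, so the data have the stated properties. On
$E_j=[j-j^{-2},j+j^{-2}]$ we have $c(y)=-j^2(y-j)$, and $y(0)\in E_j$ with
probability $2^{1-j}$.

In both dynamics the $x$-coordinates are constant, with density $\phi$. For the
nonlinear process, $\dot y=c(y)$. The law $\G^k(\varrho_0)$ is that of a tagged
particle which receives fresh independent batchmates at each step. For this
particle,
\[
\dot y=c(y)+\xi_k\quad\text{on }[t_k,t_{k+1}),
\]
where $-\xi_k$ is the mean of the $x$-coordinates of its batchmates. The $\xi_k$ are
i.i.d., symmetric, nondegenerate, bounded by $1$ and independent of $y(0)$. Each
$E_j$ is therefore invariant under both dynamics. Given $y(0)\in E_j$, the value of
$y(1)-j$ is $U_j=e^{-j^2}(y(0)-j)$ for the nonlinear process, and $U_j+S_j$ for the
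tagged particle, where
\[
S_j=\sum_{\ell=0}^{n-1}a_\ell\,\xi_{n-1-\ell},\qquad
a_\ell=j^{-2}(1-e^{-j^2\tau})e^{-j^2\ell\tau}.
\]
Test against the $1$-Lipschitz function $\operatorname{dist}(y,\mathbb Z)$. By
Jensen's inequality, each interval contributes
$2^{1-j}(\E|U_j+S_j|-\E|U_j|)\ge0$. Keeping just one of them,
\[
W_1(\G^n(\varrho_0),\varrho_1)\ge2^{1-j}\big(\E|S_j|-2e^{-j^2}\big).
\]
If $j^2\tau\le1$, then
\[
\sum_\ell a_\ell^2=j^{-4}\tanh(j^2\tau/2)\,(1-e^{-2j^2})\ge\frac\tau{4j^2}.
\]
Since $\E S_j^4\le3(\sum_\ell a_\ell^2)^2$, H\"older's inequality gives
$\E|S_j|\ge(\E S_j^2)^{3/2}(\E S_j^4)^{-1/2}\ge\kappa\sqrt\tau/j$, with $\kappa>0$
depending only on $\phi$ and $p$. For large $n$, choose
$j=\lceil\sqrt{\log n}\rceil$. Then $j^2\tau\le1$ and $e^{-j^2}\le\tau$, and the
lower bound is at least $2^{1-j}(\kappa\sqrt\tau/j-2\tau)=\tau^{1/2+o(1)}$.
\end{proof}

In this example the flow compresses $E_j$ by the factor $e^{-j^2t}$. Hence
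$\|\partial_y\varrho_t\|_{L^1}$ is a positive multiple of
$\sum_j2^{-j}j^2e^{j^2t}$, which is infinite for $t>0$. So it is the case
$\sigma=0$ of \cite[Proposition 4.4]{JL} that fails.

\section{Conclusions}\label{sec:end}

The limit $N\to\infty$ of RBM follows from a union bound and a coupling. The error
of the limiting dynamics is bounded by the single formula \eqref{eq:global}, which
involves only the second moment of $\varrho_t$ and the total variation of its
gradient. Noise makes the latter integrable in time for any initial law with finite
moments, and this gives first order accuracy. Without noise the total variation can
become infinite, and the best general order is $1/2$.

\end{document}
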